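\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Od}{\mathcal{O}(d)}
\newcommand{\SOd}{\mathcal{SO}(d)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Exact Minimax Optimality\\ in Orthogonal Group Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In orthogonal group synchronization, each matrix $Y_{ij}=Z_i^*Z_j^{*\T}+\sigma W_{ij}\in\R^{d\times d}$ is revealed with probability $p$. Gao and Zhang proved that iterative polar decomposition with a spectral start has error $(1+o(1))\frac{\sigma^2d(d-1)}{2np}$, and they proved a matching minimax lower bound. We give short proofs of both statements, for the same algorithm and under the same assumptions. The upper bound rests on one Taylor expansion, which serves for the initialization as well as the iterations. The lower bound is one integration by parts under Haar measure, and it is explicit for all $n$, $p$, $\sigma$ and $d$.
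\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Z_1^*,\dots,Z_n^*$ be unknown elements of the orthogonal group $\Od$, and let
\begin{equation}\label{eq:model}
Y_{ij}=Z_i^*Z_j^{*\T}+\sigma W_{ij}\in\R^{d\times d},\qquad 1\le i<j\le n.
\end{equation}
We see $A_{ij}\sim\mathrm{Bernoulli}(p)$, and we see $Y_{ij}$ when $A_{ij}=1$. The entries of the $W_{ij}$ are standard normal, and these entries and the $A_{ij}$ are all independent. Throughout, $n,d\ge2$, $0<p\le1$ and $\sigma>0$. The data determine $Z^*$ only up to a common right factor, so the loss is
\begin{equation}\label{eq:loss}
\ell(Z,Z^*)=\min_{B\in\Od}\frac1n\sum_{i=1}^n\fnorm{Z_i-Z_i^*B}^2 .
\end{equation}
The purpose of this paper is to give a simpler proof of the following result of Gao and Zhang \cite[Theorem 1.1]{GZ}.

\begin{thm}\label{thm:main}
Suppose that $np/\sigma^2\to\infty$, $np/\log n\to\infty$ and $2\le d=O(1)$. There is a sequence $\delta=o(1)$ for which
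\[
\inf_{\widehat Z\in\Od^n}\sup_{Z\in\Od^n}\E_Z\,\ell(\widehat Z,Z)\ge(1-\delta)\frac{\sigma^2d(d-1)}{2np}.
\]
In addition, for every $Z^*\in\Od^n$, with probability at least $1-n^{-9}$ the iterates defined in Section~\ref{sec:alg} satisfy
\[
\ell(Z^{(t)},Z^*)\le(1+\delta)\frac{\sigma^2d(d-1)}{2np}
\qquad\text{for all integers }t\ge\max\{0,\log(1/\sigma^2)\}.
\]
\end{thm}

Theorem~\ref{thm:main} follows at once from the non-asymptotic Theorems~\ref{thm:upper} and~\ref{thm:lower}, which are somewhat stronger than their counterparts in \cite{GZ}. The failure probability no longer contains the term $\exp(-(np/\sigma^2)^{1/4})$. The relative error in the upper bound is of order $(\frac{\log n+\sigma^2}{np})^{1/2}$, where \cite{GZ} has the exponent $1/4$. The lower bound needs no condition on the parameters.

There are three simplifications. First, \cite{GZ} separates good indices from bad ones with a threshold, counts the bad indices for each of three error terms, and then tunes two parameters. We use an inequality for the polar factor that holds at every index, and we sum it with Minkowski's inequality. Second, the eigenvector equation shows that the initialization is itself nearly a step of the iteration, so one lemma treats both. Third, the lower bound of \cite{GZ} constructs coordinates on the rotation group $\SOd$ recursively, bounds their derivatives, inverts an information matrix, and estimates the information of a bump prior. With the Haar prior none of these steps is needed.

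Apart from textbook facts, we use two general bounds on norms of random matrices \cite{LR,BvH}, which \cite{GZ} also uses. They are stated in Section~\ref{sec:aux}, and they enter only through lower order terms.

\paragraph{Related Literature.}
The closest work is \cite{GZ}, which builds on the case of phases \cite{GZphase}. We keep its plan of a contraction after a spectral start, and its observation that only the skew-symmetric part of the noise matters to first order. We also reuse, with proofs, its reduction of the lower bound to pairs, its basic inequality for the leading eigenspace, and its use of Gaussian concentration for the main noise term.

Liu, Yue and So \cite{LYS} prove a deterministic contraction bound without the sharp constant. The quadratic estimate \eqref{eq:mean} below is the geometric condition of their Theorem~1. Zhang \cite{Zhang} proves, by a finer perturbation theory for eigenspaces, that the spectral estimator alone has the sharp constant, however small $\sigma$ is. We do not reprove that result in full. The idea of comparing eigenvectors with one power step appears there and in \cite{AFWZ}. For $p=1$ and $\sigma^2\lesssim n/\log n$, Zhong and Ling \cite{ZL} recover the constant from blockwise expansions of the maximum likelihood and spectral estimators. The Taylor expansion of the polar factor is classical.

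Our lower bound uses the integration by parts that underlies the van Trees inequality \cite{GL}. Versions of that inequality on manifolds and on compact groups are due to Jupp \cite{Jupp} and Wahl \cite{Wahl}. Chirikjian \cite{Chir} gives related Fisher information inequalities on rotation groups, and Cram\'er--Rao bounds for synchronization appear in \cite{BSAB}. Our contribution is the way these ideas are combined to shorten the proof.

\paragraph{Paper Organization.}
Section~\ref{sec:upper} treats the upper bound and ends with a version for rotations. Section~\ref{sec:lower} treats the lower bound. The remaining proofs are in Section~\ref{sec:proofs}.

\paragraph{Notation.}
We write $I=I_d$, $\ip XY=\Tr(X^\T Y)$ and $\sk X=(X-X^\T)/2$. A matrix $X\in\R^{nd\times d}$ is a stack of $d\times d$ blocks $X_1,\dots,X_n$. On such matrices $\sk$ acts blockwise, and
\[
\|X\|_q=\Big(\frac1n\sum_{i=1}^n\fnorm{X_i}^q\Big)^{1/q}.
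\]
The set $\cV=\{V\in\R^{nd\times d}:V^\T V=nI\}$ contains $\Od^n$. We extend \eqref{eq:loss} to $\cV$ and put $r(V)=\sqrt{\ell(V,Z^*)}$. We abbreviate
\[
m=\frac{d(d-1)}2,\qquad \tau=\frac{\sigma}{\sqrt{np}},\qquad
\epsilon=\frac{1+\sigma}{\sqrt{np}},\qquad \eta=\sqrt{\frac{\log n+\sigma^2}{np}},
\]
so that the target risk is $m\tau^2$. The positive constants $c,C,C_1$ depend only on $d$. The constant $c$ is sufficiently small, and $C$ may change from line to line. The condition $\eta\le c$ forces $n\ge5$, $np\ge\log n$ and $\tau\le\epsilon\le2\eta$.

\section{Upper Bound for Iterative Polar Decomposition}\label{sec:upper}

\subsection{The Algorithm}\label{sec:alg}

For $i<j$ put $A_{ji}=A_{ij}$, $W_{ji}=W_{ij}^\T$ and $Y_{ji}=Y_{ij}^\T$, and put $A_{ii}=0$. Let $M\in\R^{nd\times nd}$ be the symmetric matrix with off-diagonal blocks $A_{ij}Y_{ij}/(np)$ and zero diagonal blocks. The polar factor of an invertible matrix $X$ is $\cP(X)=X(X^\T X)^{-1/2}$. The algorithm of \cite{GZ} takes a maximizer $\widehat U$ of $\Tr(U^\T MU)$ over all $U\in\R^{nd\times d}$ with $U^\T U=I$, and sets
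\begin{equation}\label{eq:alg}
Z_i^{(0)}=\cP(\widehat U_i),\qquad Z_i^{(t)}=\cP\big((MZ^{(t-1)})_i\big)\quad(t\ge1).
\end{equation}
If the argument of $\cP$ is singular, it uses $I$ in the first formula and $Z_i^{(t-1)}$ in the second.

These conventions will not matter. Call $R\in\Od$ a \emph{rounding} of $X$ if $R=\cP(X)$ or $X$ is singular, and apply the term blockwise to stacks. If $R$ is a rounding of $X$, then $O_1RO_2$ is a rounding of $\lambda O_1XO_2$ for all $\lambda>0$ and $O_1,O_2\in\Od$.

\subsection{A Global Perturbation Bound}

In the next lemma, $G$ plays the role of the noise and $F$ that of the error inherited from the previous iterate. Neither is assumed to be small.

\begin{lemma}\label{lem:polar}
For all $G,F\in\R^{d\times d}$, every rounding $R$ of $I+G+F$ satisfies
\[
\fnorm{R-I}\le\fnorm{\sk G}+C\big(\fnorm G^2+\fnorm F\big).
\]
\end{lemma}

\begin{proof}
The map $\cP$ is smooth on the invertible matrices. By Taylor's theorem,
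\[
\cP(I+X)=(I+X)(I+X+X^\T+X^\T X)^{-1/2}=I+\sk X+O(\fnorm X^2)
\]
uniformly on the compact set $\fnorm X\le1/2$. If $\fnorm G$ and $\fnorm F$ are both at most $1/4$, take $X=G+F$ and use $\fnorm{\sk F}\le\fnorm F$ and $\fnorm X^2\le2\fnorm G^2+\fnorm F$. Otherwise $\fnorm G^2+\fnorm F\ge1/16$, and the trivial bound $\fnorm{R-I}\le2\sqrt d$ suffices.
\end{proof}

The bound is quadratic in $G$ but linear in $F$. To square it and sum over blocks, we therefore need fourth moments only of the Gaussian noise, and not of the iterates.

\subsection{Analysis of One Step}

Lemma~\ref{lem:event} below defines an event $\Omega$, of probability at least $1-n^{-9}$, on which the graph and the noise behave typically. On $\Omega$ the argument is deterministic.

\begin{lemma}\label{lem:step}
Suppose that $\eta\le c$ and that $\Omega$ occurs. Let $V\in\cV$, let $S\in\R^{d\times d}$ be symmetric with $\fnorm S\le1$, and let $Z$ be a rounding of $MV(I+S)$. Then
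\[
r(Z)\le(1+C\eta)\sqrt m\,\tau+C\big(\epsilon\,r(V)+r(V)^2+\fnorm S^2\big).
\]
\end{lemma}

The case $S=0$ is one iteration of \eqref{eq:alg}. The factor $I+S$ is there to cover the initialization.

\begin{lemma}\label{lem:eig}
Suppose that $\eta\le c$ and that $\Omega$ occurs. Then $V=\sqrt n\,\widehat U$ satisfies $r(V)\le C\epsilon$, and $V=MV(I+S)$ for a symmetric matrix $S$ with $\fnorm S\le C\epsilon$.
\end{lemma}

\subsection{The Sharp Upper Bound}

\begin{thm}\label{thm:upper}
Suppose that $\eta\le c$ and $Z^*\in\Od^n$. With probability at least $1-n^{-9}$,
\[
\ell(Z^{(t)},Z^*)\le\left(1+C\sqrt{\frac{\log n+\sigma^2}{np}}\right)\frac{\sigma^2d(d-1)}{2np}
\]
for all integers $t\ge\max\{0,\log(1/\sigma^2)\}$.
\end{thm}

\begin{proof}
Work on $\Omega$. Let $r_t=r(Z^{(t)})$, and let $a=(1+C\eta)\sqrt m\,\tau$ be the first term in Lemma~\ref{lem:step}. Lemmas~\ref{lem:step} and~\ref{lem:eig} give
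\[
r_0\le a+C_1\epsilon^2,\qquad r_t\le a+C_1(\epsilon+r_{t-1})r_{t-1}\quad(t\ge1).
\]
Put $\rho=C_1(1+2d)\epsilon$. For small $c$ we have $\rho\le1/2$ and $a\le d\epsilon$. Thus $r_0\le a+\rho\epsilon\le2d\epsilon$, and $r_{t-1}\le2d\epsilon$ implies $r_t\le a+\rho r_{t-1}\le2d\epsilon$. By induction,
\[
r_t\le\frac a{1-\rho}+\rho^{t+1}\epsilon\qquad\text{for all }t\ge0 .
\]
For $t$ as in the statement, $\rho^t\le e^{-t/2}\le\min\{1,\sigma\}$, and so $\rho^t\epsilon\le2\tau$. Since $\rho\le C\eta$, we obtain $r_t\le(1+C\eta)\sqrt m\,\tau$. Squaring gives the claim.
\end{proof}

\subsection{The Rotation Group}\label{sec:so}

This subsection is not needed for Theorem~\ref{thm:main}. For $Z^*\in\SOd^n$, define $\bar\ell$ as in \eqref{eq:loss} with $B$ restricted to $\SOd$. Let $\bar\cP(X)$ be a rotation nearest to $X$ in Frobenius norm, so that $\bar\cP(X)=\cP(X)$ when $\det X>0$. We change the algorithm in two ways. If more than half of the blocks of $\widehat U$ have negative determinant, we negate the last column of $\widehat U$, which gives another maximizer. We then run \eqref{eq:alg} with $\bar\cP$ in place of $\cP$.\footnote{The sign step does not appear in the September 2021 version of \cite{GZ}, whose Lemma~4.9 asserts that $\bar\cP$ is unchanged when the last column is negated. However, $\bar\cP(\diag(1,2))=I$ and $\bar\cP(\diag(1,-2))=-I$. We make no claim about the rotation algorithm without the sign step. The issue does not affect $\Od$.}

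\begin{thm}\label{thm:so}
For $Z^*\in\SOd^n$, Theorem~\ref{thm:upper} holds for this algorithm with $\bar\ell$ in place of $\ell$.
\end{thm}

\section{Minimax Lower Bound}\label{sec:lower}

As in \cite{GZ}, we first remove the minimum over $B$. By Lemma~\ref{lem:loss} below,
\begin{equation}\label{eq:pairs}
\ell(\widehat Z,Z)\ge\frac1{2n^2}\sum_{i\ne j}\fnorm{\widehat Z_i\widehat Z_j^\T-Z_iZ_j^\T}^2 .
\end{equation}
Each term is then bounded under the uniform prior.

\begin{lemma}\label{lem:haar}
Let $Z_1,\dots,Z_n$ be independent and Haar distributed on $\SOd$, and generate the data with $Z^*=Z$. For all $i\ne j$ and every estimator $\widehat T$ with values in $\Od$,
\[
\E\fnorm{\widehat T-Z_iZ_j^\T}^2\ge\frac{\sigma^2d(d-1)}{np+(d-1)\sigma^2}.
\]
\end{lemma}

Apply the lemma with $\widehat T=\widehat Z_i\widehat Z_j^\T$ to the $n(n-1)$ terms of \eqref{eq:pairs}. Since the maximum risk is at least the average risk, and $\bar\ell\ge\ell$, we obtain the following theorem.

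\begin{thm}\label{thm:lower}
For all $n,d\ge2$, $0<p\le1$ and $\sigma>0$,
\[
\inf_{\widehat Z\in\Od^n}\sup_{Z\in\Od^n}\E_Z\,\ell(\widehat Z,Z)\ge
\Big(1-\frac1n\Big)\frac{\sigma^2d(d-1)}{2\big(np+(d-1)\sigma^2\big)}.
\]
The same bound holds with $\SOd$ and $\bar\ell$ in place of $\Od$ and $\ell$.
\end{thm}

The right side is at least $(1-n^{-1}-(d-1)\tau^2)\,m\tau^2$, which gives the first half of Theorem~\ref{thm:main}.

\section{Proofs}\label{sec:proofs}

\subsection{Two Auxiliary Lemmas}\label{sec:aux}

\begin{lemma}\label{lem:loss}
For all $V,Z\in\cV$,
\begin{equation}\label{eq:compare}
\ell(V,Z)\le n^{-2}\fnorm{VV^\T-ZZ^\T}^2\le2\ell(V,Z).
\end{equation}
Moreover, there is $B\in\Od$ such that $\Delta=VB^\T-Z$ satisfies
\begin{equation}\label{eq:mean}
\|\Delta\|_2^2=\ell(V,Z),\qquad \fnorm{Z^\T\Delta/n}\le\ell(V,Z)/2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a singular value decomposition $H=Z^\T V/n=O_1\Sigma O_2^\T$. The singular values $s_1,\dots,s_d$ lie in $[0,1]$. The quantity $\|V-ZB\|_2^2=2d-2\ip HB$ is minimized over $\Od$ by $B=O_1O_2^\T$. Hence
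\[
\ell(V,Z)=2\sum_k(1-s_k),\qquad
n^{-2}\fnorm{VV^\T-ZZ^\T}^2=2d-2\fnorm H^2=2\sum_k(1-s_k^2).
\]
Now \eqref{eq:compare} follows from $1-s\le1-s^2\le2(1-s)$. Finally, $Z^\T\Delta/n=O_1(\Sigma-I)O_1^\T$ has Frobenius norm at most $\sum_k(1-s_k)$.
\end{proof}

\emph{In the proofs of the upper bounds we assume that $Z_i^*=I$ for all $i$.} To reduce to this case, replace $Y_{ij}$ by $Z_i^{*\T}Y_{ij}Z_j^*$, and multiply the $i$th block of every stack on the left by $Z_i^{*\T}$. This preserves the law of the noise, the set $\cV$, the loss, the maximizing property of $\widehat U$, and the relation of being a rounding. Define
\[
\Pi=\frac1nZ^*Z^{*\T},\qquad N=M-\Pi,\qquad D_i=\sum_{j\neq i}A_{ij},\qquad
E_i=\frac\sigma{D_i}\sum_{j\neq i}A_{ij}W_{ij}.
\]
Note that $\Pi$ is an orthogonal projection of rank $d$. We use three published facts.
\begin{itemize}
\item[(F1)] If $np\ge\log n$, then $\opnorm{A-\E A}\le C\sqrt{np}$ with probability at least $1-n^{-10}$ \cite[Theorem 5.2]{LR}.
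\item[(F2)] Let $X$ be a symmetric $k\times k$ matrix whose entries on and above the diagonal are independent, each either identically zero or standard normal. If each row has at most $D$ normal entries, then $\opnorm X\le C(\sqrt D+\sqrt{\log k})+u$ with probability at least $1-e^{-u^2/4}$, for each $u\ge0$ \cite[Corollary 3.9]{BvH}.
\item[(F3)] If $w$ is a standard Gaussian vector and $f$ is $\lambda$-Lipschitz, then $f(w)\le\E f(w)+\lambda u$ with probability at least $1-e^{-u^2/2}$, for each $u\ge0$ \cite[Theorem 5.6]{BLM}.
\end{itemize}

\begin{lemma}\label{lem:event}
Suppose that $\eta\le c$. The event $\Omega$ on which the following bounds all hold has probability at least $1-n^{-9}$:
\[
\max_i\Big|\frac{D_i}{np}-1\Big|\le C\eta,\qquad \opnorm N\le C\epsilon,\qquad
\|\sk E\|_2\le(1+C\eta)\sqrt m\,\tau,\qquad \|E\|_4\le C\tau .
\]
\end{lemma}

\begin{proof}
Bernstein's inequality and a union bound give the first bound with probability at least $1-n^{-10}$. Condition on a graph $A$ that satisfies this bound and the bound in (F1). For small $c$ we then have $np/2\le D_i\le2np$ for all $i$.

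Let $J$ be the $n\times n$ matrix of ones, and let $W_A$ be the symmetric matrix with blocks $A_{ij}W_{ij}$. Then
\[
np\,N=(A-pJ)\otimes I+\sigma W_A .
\]
The first term has norm at most $\opnorm{A-\E A}+p\le C\sqrt{np}$. By (F2) with $k=nd$, $D=2dnp$ and $u=\sqrt{40\log n}$, we have $\opnorm{W_A}\le C\sqrt{np}$. This proves the second bound.

Each $\xi_i=D_i^{-1/2}\sum_{j\ne i}A_{ij}W_{ij}$ is a standard Gaussian matrix, and $\sk$ is the orthogonal projection onto a subspace of dimension $m$. By Jensen's inequality, $\E\|\sk\xi\|_2\le\sqrt m$ and $\E\|\xi\|_4\le C$. The stack $\xi$ is linear in the standard Gaussian vector $w=(W_{ij})_{i<j}$, and Cauchy--Schwarz gives
\[
\sum_i\fnorm{\xi_i}^2\le\sum_i\sum_{j\ne i}\fnorm{W_{ij}}^2=2\sum_{i<j}\fnorm{W_{ij}}^2 .
\]
So $\|\sk\xi\|_2$ and $\|\xi\|_4$ are seminorms of $w$, with Lipschitz constants at most $\sqrt2\,n^{-1/2}$ and $\sqrt2\,n^{-1/4}$. By (F3) with $u=\sqrt{20\log n}$,
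\[
\|\sk\xi\|_2\le\sqrt m+C\eta,\qquad \|\xi\|_4\le C .
\]
The last two bounds follow, because $E_i=\sigma D_i^{-1/2}\xi_i$ and $\sigma D_i^{-1/2}\le(1+C\eta)\tau$. We have discarded five events, each of probability at most $n^{-10}$, and $n\ge5$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:step} and Lemma~\ref{lem:eig}}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $B$ from Lemma~\ref{lem:loss} for the pair $(V,Z^*)$. Replacing $(V,S,Z)$ by $(VB^\T,BSB^\T,ZB^\T)$ changes neither the hypotheses nor the conclusion. We may therefore write $V=Z^*+\Delta$, with $\Delta$ as in \eqref{eq:mean}. Since $\|\Pi\Delta\|_2=\fnorm{Z^{*\T}\Delta/n}$,
\begin{equation}\label{eq:contract}
\|M\Delta\|_2\le\|N\Delta\|_2+\|\Pi\Delta\|_2\le C\epsilon\,r(V)+r(V)^2/2 .
\end{equation}
By definition, $(MZ^*)_i=\frac{D_i}{np}(I+E_i)$. Thus $Z_i$ is a rounding of
\[
\frac{np}{D_i}(MV)_i(I+S)=I+\underbrace{E_i+S}_{G}
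+\underbrace{E_iS+\frac{np}{D_i}(M\Delta)_i(I+S)}_{F}.
\]
Here $\sk G=\sk E_i$ because $S$ is symmetric, and $\fnorm F\le\fnorm{E_i}\fnorm S+4\fnorm{(M\Delta)_i}$. Lemma~\ref{lem:polar} gives, for every $i$,
\[
\fnorm{Z_i-I}\le\fnorm{\sk E_i}+C\big(\fnorm{E_i}^2+\fnorm S^2+\fnorm{(M\Delta)_i}\big).
\]
By Minkowski's inequality,
\[
r(Z)\le\|Z-Z^*\|_2\le\|\sk E\|_2+C\big(\|E\|_4^2+\fnorm S^2+\|M\Delta\|_2\big).
\]
Now insert \eqref{eq:contract} and the bounds of Lemma~\ref{lem:event}, noting that $\|E\|_4^2\le C\tau^2\le C\eta\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
The matrix $\Gamma=\widehat U\widehat U^\T-\Pi$ is a difference of two orthogonal projections of rank $d$. It therefore has rank at most $2d$, and $\ip\Pi\Gamma=-\fnorm\Gamma^2/2$. Since $\widehat U$ is a maximizer,
\[
0\le\ip M\Gamma=\ip\Pi\Gamma+\ip N\Gamma\le-\tfrac12\fnorm\Gamma^2+\sqrt{2d}\,\opnorm N\fnorm\Gamma .
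\]
Together with \eqref{eq:compare}, this gives $r(V)\le\fnorm\Gamma\le C\epsilon$.

By Ky Fan's maximum principle, $MV=V\Lambda$ for a symmetric matrix $\Lambda$ whose eigenvalues are the $d$ largest eigenvalues of $M$. By Weyl's inequality, these lie within $\opnorm N\le C\epsilon\le1/2$ of $1$. Take $S=\Lambda^{-1}-I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:so}}

The reduction to $Z_i^*=I$ preserves determinants, since $\det Z_i^*=1$. Let $V\in\cV$ satisfy $r(V)^2<1/2$, and take $B$ from Lemma~\ref{lem:loss}. By Markov's inequality, more than half of the blocks satisfy $\fnorm{V_i-B}<1$. For these blocks the segment from $B$ to $V_i$ contains no singular matrix, so $\det V_i$ has the sign of $\det B$. Consequently $\det B=1$ if $V\in\SOd^n$, and also if $V=\sqrt n\,\widehat U$ after the sign step.

When $\det B=1$, the substitution in the proof of Lemma~\ref{lem:step} preserves determinants. The proof of Lemma~\ref{lem:polar} uses the value of $\cP$ only within distance $1/2$ of $I$, where $\bar\cP=\cP$. So Lemma~\ref{lem:step} holds with $\bar\cP$ for both kinds of $V$. The induction in the proof of Theorem~\ref{thm:upper} maintains $r_t^2\le(2d\epsilon)^2<1/2$, and therefore applies unchanged. At each iterate $\det B=1$, so $\bar\ell=\ell$. \qed

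\subsection{Proof of Lemma~\ref{lem:haar}}

By relabeling, take $(i,j)=(1,2)$. Put
\[
T=Z_1Z_2^\T,\qquad h=\ip{\widehat T}{T},\qquad \mathcal R=\E\fnorm{\widehat T-T}^2=2d-2\E h .
\]
Let $K$ range over the $m$ matrices $(e_ae_b^\T-e_be_a^\T)/\sqrt2$ with $a<b$, where $e_1,\dots,e_d$ is the standard basis of $\R^d$. These matrices are orthonormal and skew-symmetric, and $\sum_KK^2=-\frac{d-1}2I$. The flow
\[
Z\mapsto\big(Z_1e^{\theta K/2},\ Z_2e^{-\theta K/2},\ Z_3,\dots,Z_n\big),\qquad\theta\in\R,
\]
preserves the prior and sends $T$ to $Z_1e^{\theta K}Z_2^\T$. Write $\partial_K$ for the derivative along this flow at $\theta=0$, with the data held fixed.

\emph{Derivatives of $h$.} We have $\partial_Kh=\ip{\widehat T}{Z_1KZ_2^\T}$ and $\partial_K^2h=\ip{\widehat T}{Z_1K^2Z_2^\T}$. The matrices $Z_1KZ_2^\T$ are orthonormal, and they are orthogonal to $T$ because $\Tr K=0$. Bessel's inequality and the formula for $\sum_KK^2$ give
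\begin{equation}\label{eq:h}
\sum_K(\partial_Kh)^2\le\fnorm{\widehat T-T}^2,\qquad \sum_K\partial_K^2h=-\frac{d-1}2\,h .
\end{equation}

\emph{The score.} With respect to a measure that does not depend on $Z$, the data have density
$L=\exp\big(-\frac1{2\sigma^2}\sum_{k<l}A_{kl}\fnorm{Y_{kl}-Z_kZ_l^\T}^2\big)$. Thus
\[
\partial_K\log L=\frac1\sigma\sum_{k<l}A_{kl}\ip{W_{kl}}{\partial_K(Z_kZ_l^\T)} .
\]
The squared norm $\fnorm{\partial_K(Z_kZ_l^\T)}^2$ equals $1$ for the pair $(1,2)$. It equals $1/4$ for the $2(n-2)$ other pairs that meet $\{1,2\}$, and $0$ for the rest. By independence,
\begin{equation}\label{eq:score}
\E(\partial_K\log L)^2=\frac p{\sigma^2}\Big(1+\frac{n-2}2\Big)=\frac{np}{2\sigma^2}.
\end{equation}

\emph{Integration by parts.} For fixed data, $L\,\partial_Kh$ is a smooth function on the compact group $\SOd^n$. Invariance of Haar measure gives $\int\partial_K(L\,\partial_Kh)\,dZ=0$. Integrating over the data, we obtain
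\[
-\E\,\partial_K^2h=\E\big[\partial_Kh\cdot\partial_K\log L\big].
\]
Fubini's theorem applies because the derivatives of $h$ are bounded and \eqref{eq:score} is finite. Sum over $K$. By \eqref{eq:h}, the left side becomes $\frac{d-1}2\E h=m(1-\frac{\mathcal R}{2d})$. Cauchy--Schwarz, \eqref{eq:h} and \eqref{eq:score} then yield
\[
m^2\Big(1-\frac{\mathcal R}d\Big)\le m^2\Big(1-\frac{\mathcal R}{2d}\Big)^2\le\mathcal R\cdot\frac{m\,np}{2\sigma^2}.
\]
Since $m/d=(d-1)/2$, this rearranges to $\mathcal R\ge2m\sigma^2/(np+(d-1)\sigma^2)$. \qed

\end{document}
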